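\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Irreducible Antiproton Yields from Electroweak Bremsstrahlung\\
with Arbitrary Scalar Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Antiproton limits on leptophilic Majorana dark matter (DM) rely on the $W$ and $Z$ bosons emitted when bremsstrahlung lifts helicity suppression. Their rate has so far been calculated for particular choices of mediator. We bound it from below for gauge-singlet DM with an arbitrary scalar mediator sector, allowing any multiplets, masses, mixings and flavor structure. Part of the emission cannot be cancelled, and it is bounded in closed form by the photon bremsstrahlung rate. Every such model yields at least $0.148$ weak bosons per primary positron for a DM mass of 300~GeV, and at least $0.209$ at 1~TeV. The bound tends to $\sin^2\theta_W$ at high mass and is optimal at every mass above the $Z$ threshold. It extends to the boson energy spectrum and, through $e^+e^-$ cross sections, to DM too light to emit a real $Z$. For couplings to left-handed leptons the yield is larger, and at high mass the degenerate doublet model used in earlier work has the smallest ratio of weak to photon emission of any model.
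\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Annihilation of dark matter (DM) in the Galactic halo would add to the cosmic ray fluxes of both positrons and antiprotons. The positron excess found by PAMELA~\cite{PAMELA} and confirmed by AMS-02~\cite{AMSe} has no evident counterpart in the antiproton data~\cite{AMSp}. This has drawn attention to leptophilic DM, and to the question of how few hadrons such DM can produce.

For a Majorana fermion $\chi$, $s$-wave annihilation to a light lepton pair is helicity suppressed. The suppression is lifted by emission of a photon~\cite{photon,BBE}, or of a $W$ or $Z$~\cite{Revisited,Ciafaloni}, and the three-body channels can then dominate. Bell, Dent, Jacques and Weiler~\cite{BDJW} studied the signatures in a model with one degenerate scalar doublet. There, weak bosons outnumber photons by about six to one. They found that a cross section large enough to supply the positrons overproduces antiprotons by about a factor of five, for median propagation parameters. They expected this conclusion to extend to all models dominated by $W/Z$ bremsstrahlung, but their calculation was for this one model.

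Later work widened the set of examples. Garny, Ibarra and Vogl included a mass splitting within the doublet~\cite{GIV1}, and treated singlet and doublet DM with either lepton chirality~\cite{GIV2}. For a singlet mediator they obtained the high-mass ratio $\sigma_Z/\sigma_\gamma=\tan^2\theta_W$. Barger, Keung and Marfatia gave a common amplitude for $\gamma$, $W$ and $Z$ emission from a degenerate multiplet~\cite{BKM}. Mixed sleptons were included in Refs.~\cite{SN,KSTY}, effective operators were classified in Ref.~\cite{EFT}, and the full neutralino amplitudes were obtained in Ref.~\cite{BCGG}. Antiproton limits have also improved greatly~\cite{Cuoco,RW,DLT}.

To our knowledge, none of this work bounds the hadronic yield from below over the whole class of models. It is not obvious that a bound exists. Mixing can make the $Z$ coupling of a mediator vanish or change sign, several mediators can interfere, and the neutral mediators that enter $W$ emission can be made heavy.

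In this paper we derive such a bound for gauge-singlet DM and an arbitrary scalar mediator sector. The reason for it is that a scalar line can radiate only one of the three polarizations of a massive boson. The other two are emitted from the leptons, with an amplitude fixed by the propagator that also determines photon emission. We obtain a lower limit on the boson spectrum, Eq.~(\ref{eq:main}), with the boson masses kept exactly, and show that it is optimal for right-handed couplings. For left-handed couplings we show that the model of Ref.~\cite{BDJW} becomes the worst case at high mass, Eq.~(\ref{eq:left}). These results give a minimum antiproton signal per positron, Eqs.~(\ref{eq:YR}) and (\ref{eq:YL}).

Our results are analytic and concern the particle physics. We do not propagate cosmic rays or fit data, so we quote no new numerical limit on the annihilation cross section.

\section{Model}
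\label{sec:model}

Let $\chi$ be a gauge-singlet Majorana fermion of mass $M$, which annihilates through
\begin{equation}
\mathcal L=\bar e_{Ri}\,\chi\,\mathcal O^R_i
+\bar e_{Li}\,\chi\,\mathcal O^L_i
+\bar\nu_{Li}\,\chi\,\mathcal O^\nu_i+{\rm h.c.}
\label{eq:L}
\end{equation}
Here $i$ is a flavor index, $\mathcal O^R$ is an $SU(2)$ singlet, and $(\mathcal O^\nu,\mathcal O^L)$ is a doublet. The $\mathcal O$'s are Lorentz scalar operators of a mediator sector, which may contain any number of multiplets and any couplings to the Higgs field. The model of Ref.~\cite{BDJW} has $\mathcal O^R=0$ and a single free doublet.

We work at zero DM velocity, with massless leptons, and at lowest order in Eq.~(\ref{eq:L}) and in the electroweak gauge couplings. No expansion is made in the other interactions of the mediators, or in electroweak symmetry breaking. Helicity suppression means that chirality-flipping correlators such as $\langle\mathcal O^L\mathcal O^{R\dagger}\rangle$ and $\langle\mathcal O^\nu\mathcal O^\nu\rangle$ are absent. The left- and right-handed final states then do not interfere, and we treat them separately.

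Write the propagator $\langle T\mathcal O^f\mathcal O^{f\dagger}\rangle$ at squared momentum $t$ as $-i\Pi^f(t)$, for $f=R,L,\nu$. We assume that it has a K\"all\'en--Lehmann representation~\cite{KL} with at most one subtraction,
\begin{equation}
\Pi^f(t)=\Pi^f(-M^2)+\int_{M^2}^\infty d\rho^f(m^2)
\left[\frac1{m^2-t}-\frac1{m^2+M^2}\right].
\label{eq:KL}
\end{equation}
The measure $d\rho^f$ is a positive semidefinite matrix in flavor, with $\int\Tr d\rho^f/m^4<\infty$. Its support starts at or above $M^2$ because $\chi$ is stable. Equation~(\ref{eq:KL}) holds for any set of elementary scalars, and also for composite operators of dimension less than three. We shall need the divided difference
\begin{equation}
F^f=\frac{\Pi^f(t_1)-\Pi^f(t_2)}{t_1-t_2}
=\int\frac{d\rho^f(m^2)}{(m^2-t_1)(m^2-t_2)},
\label{eq:F}
\end{equation}
which is positive semidefinite for $t_1,t_2<M^2$.

Below, $\sigma$ stands for $v\sigma$ summed over lepton flavors, and $\|A\|^2=\Tr A^\dagger A$.

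\section{Cross Section Channels}
\label{sec:channels}

Consider $\chi\chi\to f(p_1)\bar f'(p_2)V(q)$, with total momentum $K$ and $s=K^2=4M^2$. Define
\begin{equation}
z=\frac{(p_1+p_2)^2}{s},\qquad r=\frac{q^2}{s},\qquad
\lambda=(1+z-r)^2-4z,\qquad b^2=\frac{4rz}{\lambda}.
\end{equation}
Let $c=\cos\theta$, where $\theta$ is the angle between the lepton and the boson in the dilepton rest frame. The physical region is $|c|\le1$ and $0\le z\le z_+=(1-\sqrt r)^2$. In the halo frame the boson energy is $E_V=M(1-z+r)$, and the lepton energies are $Mx_{1,2}$ with
\begin{equation}
x_{1,2}=\tfrac12\left(1+z-r\mp c\sqrt\lambda\right).
\end{equation}
Phase space is proportional to $dx_1dx_2=\frac12\sqrt\lambda\,dz\,dc$. The mediator virtualities are $t_i=(K/2-p_i)^2=M^2(1-2x_i)$, so that $t_1-t_2=\frac12sc\sqrt\lambda$.

At zero velocity the $t$- and $u$-channel graphs have equal denominators. Their difference projects the DM pair onto the spin singlet, which inserts $(\slashed K/2+M)\gamma_5$ in the lepton line. Only $\slashed K$ survives between the chiral projectors. Let $J^\mu=\bar u(p_1)\gamma^\mu v(p_2)$ for the chirality considered. The Dirac equation gives $\slashed Kv=(\slashed p_1+\slashed q)v$, and hence
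\begin{equation}
\bar u\,\gamma^\mu\frac{\slashed p_1+\slashed q}{(p_1+q)^2}\slashed K\,v=J^\mu,
\qquad
\bar u\,\slashed K\frac{-\slashed p_2-\slashed q}{(p_2+q)^2}\gamma^\mu v=-J^\mu .
\end{equation}
These are the graphs with emission from the lepton and the antilepton. They multiply $\Pi^{f'}(t_2)$ and $\Pi^f(t_1)$ respectively.

In every other graph the boson leaves the mediator sector, and the spinor factor is $J\cdot K=J\cdot q$. The mediator three-point function depends only on $p_1-K/2$ and $K/2-p_2$. It is therefore a combination of their sum $\Delta=p_1-p_2$ and their difference $q$. Up to a factor common to all channels, the full amplitude is
\begin{equation}
\mathcal M^\mu=A\,J^\mu+(J\cdot q)\left(B\Delta^\mu+Cq^\mu\right),
\qquad
A=g_V\left[\Pi^f(t_1)-\Pi^{f'}(t_2)\right].
\label{eq:amp}
\end{equation}
The slepton amplitudes of Ref.~\cite{SN} are an instance of this form. The coupling $g_V$ is that of the \emph{lepton}, so it is unaffected by mediator mixing. The values of $\kappa=g_V^2/e^2$ for $Z$ and $W$ emission are
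\begin{equation}
\kappa_R=\tan^2\theta_W,\qquad \kappa_L=\cot^22\theta_W,\qquad
\kappa_\nu=\frac1{\sin^22\theta_W},\qquad \kappa_W=\frac1{2\sin^2\theta_W}.
\end{equation}
With $\sin^2\theta_W=0.231$ these are $0.300$, $0.407$, $1.407$ and $2.165$. The form factor $C$ drops out because $q\cdot\epsilon=0$. All remaining model dependence lies in $B$, on which we place no restriction for the $W$ and $Z$.

In the dilepton frame, $J=\sqrt{sz}\,(0,1,\pm i,0)$ up to a phase, and $\Delta=\sqrt{sz}\,(0,0,0,1)$. The boson has three-momentum $k(\sin\theta,0,c)$, with $k^2=s\lambda/4z=q^2/b^2$. Set $\tilde B=-\frac12s\sqrt\lambda\,\sin\theta\,B$. The polarization sum for a massive boson is then
\begin{align}
\frac1{sz}\sum_{\rm pol}\|\epsilon\cdot\mathcal M\|^2
&=2\|A\|^2+\|\tilde B\|^2+\frac{\|A\sin\theta+\tilde Bc\|^2}{b^2}
\nonumber\\
&=\|A\|^2\left[2+\frac{1-c^2}{c^2+b^2}\right]
+\left(1+\frac{c^2}{b^2}\right)
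\left\|\tilde B+\frac{Ac\sin\theta}{c^2+b^2}\right\|^2 .
\label{eq:pol}
\end{align}
The first term in the last line is independent of $B$, and the second is nonnegative. In the boson rest frame, the first term is the contribution of the two polarizations orthogonal to $\Delta$.

For the photon, the Ward identity and $q\cdot\Delta=t_2-t_1$ fix $B=A/(t_1-t_2)$. Thus $\tilde B=-A\tan\theta$, and the polarization sum is $sz\|A\|^2(1+c^2)/c^2$. Let $H^f_r(z,c)=\|F^f\|^2$, evaluated at boson mass parameter $r$. Then
\begin{equation}
d\sigma_\gamma=\mathcal N\,H^f_0\,dP,\qquad
dP=\tfrac{15}2\,z(1-z)^3(1+c^2)\,dz\,dc ,
\label{eq:photon}
\end{equation}
where $\mathcal N$ depends only on $M$ and $\alpha$. The measure $dP$ has unit weight on $0\le z\le1$, $|c|\le1$.

Dropping the second term of Eq.~(\ref{eq:pol}) gives, for each $Z$ channel,
\begin{equation}
d\sigma_Z\ge\mathcal N\kappa_f\,w_r\,H^f_r\,dP,\qquad
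w_r=\frac{\lambda^{3/2}}{(1-z)^3}
\left[1-\frac{1-c^2}{1+c^2}\,\frac{b^2}{c^2+b^2}\right],
\label{eq:Z}
\end{equation}
with $w_r=0$ for $z>z_+$. As a check, an unmixed mediator has $B=g_VF$. Equation~(\ref{eq:pol}) then gives equality in Eq.~(\ref{eq:Z}) with the square bracket replaced by one, in agreement with Eq.~(4) of Ref.~\cite{BKM}.

For the $W$, the amplitude $A$ involves both $\Pi^L$ and $\Pi^\nu$. The reflection $c\to-c$ exchanges $t_1$ and $t_2$ and leaves the coefficient of $\|A\|^2$ unchanged. We may therefore average over it, using
\begin{align}
\tfrac12\left(\|A(c)\|^2+\|A(-c)\|^2\right)
&\ge\tfrac14\|A(c)-A(-c)\|^2\nonumber\\
&=\tfrac14g_V^2(t_1-t_2)^2\|F^L+F^\nu\|^2
\ge\tfrac14g_V^2(t_1-t_2)^2\|F^L\|^2 .
\end{align}
The last step holds because $\Tr F^LF^\nu\ge0$. After this average, each charge of $W$ obeys
\begin{equation}
d\sigma_{W^\pm}\ge\tfrac14\,\mathcal N\kappa_W\,w_r\,H^L_r\,dP ,
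\label{eq:W}
\end{equation}
whatever the spectrum of neutral mediators.

\section{Annihilation Spectra}
\label{sec:spectra}

\subsection{Lower Limit}

Equations~(\ref{eq:Z}) and (\ref{eq:W}) still depend on the mediator spectrum through $H_r$. We now remove this dependence. With $\mu=m^2/M^2\ge1$, the denominator in Eq.~(\ref{eq:F}) is $M^4D_\mu$, where
\begin{equation}
D_\mu=(\mu-1)^2+2(\mu-1)(1+z-r)+(1-c^2)(1+z-r)^2+4zc^2 .
\end{equation}
In the physical region $D_\mu$ is nondecreasing in $z$ and nonincreasing in $r$. It is also nonincreasing in $|c|$, since $\partial D_\mu/\partial c^2=-\lambda$. Now
\begin{equation}
H_r=\frac1{M^8}\iint\frac{\Tr[d\rho(m^2)\,d\rho(m'^2)]}{D_\mu D_{\mu'}}
\end{equation}
is an integral against a positive measure. Hence $H_r\ge H_0$ at the same $(z,c)$, and $H_0$ is nonincreasing in $z$ and nondecreasing in $|c|$.

The weight $w_r$ is monotonic in the same directions. Its first factor is a power of
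\begin{equation}
\frac{\lambda}{(1-z)^2}=1-\frac{r(2+2z-r)}{(1-z)^2},
\end{equation}
which decreases with $z$. Its second factor increases with $|c|$ and decreases with $b^2$, and $b^2$ increases with $z$. If $\phi(E)$ is any nonnegative, nondecreasing function of the boson energy, the product $w_r\phi(E_V)$ also has these properties.

We now use the Harris inequality~\cite{Harris}. It states that under a product probability measure, two functions which are nondecreasing in every coordinate satisfy $\langle gh\rangle\ge\langle g\rangle\langle h\rangle$. In one variable this follows by averaging $[g(x)-g(y)][h(x)-h(y)]\ge0$, and the two-variable case follows by applying it twice. The measure $dP$ is a product in the coordinates $(-z,|c|)$. Therefore
\begin{equation}
\int\phi\,w_rH_r\,dP\ \ge\ \int\phi\,w_rH_0\,dP\ \ge\ \int\phi\,w_r\,dP\int H_0\,dP .
\end{equation}
The last factor is $\sigma_\gamma/\mathcal N$. We conclude that, for every mediator sector,
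\begin{equation}
\boxed{\ \int\phi(E_V)\,d\sigma_V\ \ge\ k_V\,\sigma_\gamma\,\Phi_V[\phi],\qquad
\Phi_V[\phi]=\int_0^{z_+}dz\;p_r(z)\,\phi\big(M(1-z+r)\big)\ }
\label{eq:main}
\end{equation}
with $r=r_V=M_V^2/4M^2$ and $p_r\,dz=\int_c w_r\,dP$. The coefficient $k_V$ is $\kappa_R$ or $\kappa_L$ for $\ell^+\ell^-Z$, and $\kappa_W/4$ for each charge of $W$. In each case $\sigma_\gamma$ is the photon cross section for the same lepton chirality. Taking $\phi$ to be a step function bounds the number of bosons above any chosen energy.

The angular integral follows from
\[
\int_0^1dc\,\frac{(1-c^2)b^2}{c^2+b^2}=b(1+b^2)\arctan\frac1b-b^2
\]
and $\lambda(1+b^2)=(1-r-z)^2$. The result is
\begin{equation}
p_r(z)=20z\lambda^{3/2}+60rz^2\sqrt\lambda
-30\sqrt r\,z^{3/2}(1-r-z)^2\,\vartheta,\qquad
\cos\vartheta=\frac{2\sqrt{rz}}{1-r-z}.
\label{eq:p}
\end{equation}

\subsection{Total Rate}

For $\phi=1$, Eq.~(\ref{eq:main}) reads $\sigma_V\ge k_V\Phi(r_V)\,\sigma_\gamma$, where $\Phi(r)=\int p_r\,dz$. This integral is elementary. Put $d=1-r$ and $I_n=\int_0^{z_+}z^n\lambda^{-1/2}dz$. Then $I_0=-\frac12\ln r$, and integrating the derivative of $z^n\sqrt\lambda$ gives
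\begin{equation}
(n+1)I_{n+1}=(2n+1)(1+r)I_n-nd^2I_{n-1}-d\,\delta_{n0}.
\end{equation}
The first two terms of Eq.~(\ref{eq:p}) integrate to
\begin{align}
\Psi(r)&=1-15r-80r^2+80r^3+15r^4-r^5-60r^2(1+r)\ln r,\\
T_2&=5r(1-r^2)(1+28r+r^2)+60r^2(1+3r+r^2)\ln r .
\end{align}
The function $\Psi$ is the phase space factor for a heavy unmixed mediator.

We integrate the third term by parts, using $\partial_z\vartheta=-\sqrt r\,(d+z)/[(d-z)\sqrt{z\lambda}]$ and $\vartheta(z_+)=0$. This gives
\begin{equation}
T_3=\frac{4r}{21}\left[35I_4-20dI_3-47d^2I_2+16d^3I_1+16d^4I_0
-16d^5\!\int_0^{z_+}\!\frac{dz}{(d-z)\sqrt\lambda}\right].
\end{equation}
The remaining integral equals $\arccos\sqrt r/(2\sqrt{rd})$. The sum $\Psi+T_2+T_3$ is
\begin{align}
\Phi(r)={}&\frac{1-r}{63}\left(63-348r-2452r^2-724r^3+101r^4\right)
-\frac{4r^2}{21}\left(105+189r-18r^2+4r^3\right)\ln r\nonumber\\
&-\frac{32}{21}\sqrt r\,(1-r)^{9/2}\arccos\sqrt r .
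\label{eq:Phi}
\end{align}
At high mass, $\Phi=1-\frac{16\pi}{21}\sqrt r+O(r)$. Near threshold, $\Phi\simeq\frac3{35}(1-r)^7$ while $\Psi\simeq\frac17(1-r)^7$. The threshold form also follows directly from Eq.~(\ref{eq:p}), which checks Eq.~(\ref{eq:Phi}).

\subsection{Optimality}
\label{sec:optimal}

For right-handed couplings, Eq.~(\ref{eq:main}) cannot be improved at any $0<r<1$. To show this we construct models, with one lepton flavor, that approach equality. We set $M=1$.

The second term of Eq.~(\ref{eq:pol}) is $|B-g_VFh|^2$ times a weight, where
\begin{equation}
h=\frac{c^2}{c^2+b^2}=\frac{(x_1-x_2)^2}{(x_1-x_2)^2+4rz}.
\end{equation}
The weight is bounded after multiplication by $z$, because $z(1+c^2/b^2)=z+\lambda c^2/4r$. It is thus enough to find models with $F\to1$ uniformly and $B/g_V\to h$ in $L^2$.

Let $e_\mu(x)=1/(\mu-1+2x)$. The closed span of these functions, for $\mu>1$, contains the constants and all $\mu$-derivatives, and hence all powers of any one of them. By the Weierstrass theorem it is all of $C[0,1]$. Since $h$ is bounded and symmetric, $h-1$ can be approximated in $L^2$ by a finite sum $\sum_{a,a'=1}^nS_{aa'}e_{\mu_a}(x_1)e_{\mu_{a'}}(x_2)$, with $S$ real and symmetric.

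Take $n+1$ scalars of charge $-1$, with squared masses $\mu_0,\dots,\mu_n$ and Yukawa couplings $y=(\mu_0,\varepsilon,\dots,\varepsilon)$. Suppose their $Z$ coupling matrix is $g_V(1+\tilde T/\sin^2\theta_W)$, where $\tilde T_{aa'}=\sin^2\theta_W\,S_{aa'}/\varepsilon^2$ for $a,a'\ge1$ and $\tilde T$ vanishes otherwise. Then
\begin{equation}
F=\sum_{a=0}^ny_a^2\,e_{\mu_a}(x_1)e_{\mu_a}(x_2),\qquad
\frac B{g_V}=F+\sum_{a,a'=1}^nS_{aa'}e_{\mu_a}(x_1)e_{\mu_{a'}}(x_2).
\end{equation}
Letting $\varepsilon\to0$ and $\mu_0\to\infty$, and refining the sum, gives the required limits.

It remains to obtain $\tilde T$ from true isospin assignments. We use a Naimark dilation~\cite{Naimark}. Choose an integer $N$ larger than twice the operator norm of $\tilde T$. Take three sets of $n+1$ scalars of charge $-1$: singlets, and the $T_3=\pm N$ components of isospin-$N$ multiplets. The matrix
\begin{equation}
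U=\begin{pmatrix}1/\sqrt2\\ \big(\frac14+\tilde T/2N\big)^{1/2}\\
\big(\frac14-\tilde T/2N\big)^{1/2}\end{pmatrix}
\end{equation}
satisfies $U^\dagger U=1$ and $U^\dagger T_3U=\tilde T$. Give these fields the squared mass matrix $U\,{\rm diag}(\mu_a)\,U^\dagger+\Lambda(1-UU^\dagger)$, and couple $\chi$ to the singlets alone with strength $\sqrt2\,y$. As $\Lambda\to\infty$ the model above is recovered.

This mass matrix arises from gauge-invariant terms. Each isospin-$N$ multiplet can be contracted with $2N$ Higgs fields to form a singlet of hypercharge $-1$. Any Hermitian form in such singlets is allowed. This completes the construction.

\subsection{Left-Handed Couplings at High Mass}

The factor $\frac14$ in Eq.~(\ref{eq:W}) allows the neutral and charged propagators to differ. At high mass, a difference between them only increases the yield, through longitudinal $W$ emission. This was seen for one split doublet in Ref.~\cite{GIV1}. We now prove it for all mediator sectors.

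Let $\phi(x)$ be a continuous, nonnegative, nondecreasing function of $x=E_V/M$, with $\phi(x_0)>0$ for some $x_0\in(0,1)$. We claim that
\begin{equation}
\lim_{M\to\infty}\ \inf_{\rm models}\ \frac1{\sigma_\gamma}\sum_{V=W,Z}\int\phi\,d\sigma_V
=(\kappa_L+\kappa_\nu+2\kappa_W)\int_0^120x^3(1-x)\,\phi(x)\,dx ,
\label{eq:left}
\end{equation}
where the infimum is over all left-handed sectors and the sum includes $\nu\bar\nu Z$. The prefactor is $6.14$, which is the ratio $6.16$ of Ref.~\cite{BDJW} with our value of $\theta_W$. A degenerate doublet with $\mu\to\infty$ attains the right-hand side, so only the lower bound needs proof.

Put $u_i=1-x_i$, $a=2/(\mu+1)$ and $d\omega^f(a)=d\rho^f/(m^2+M^2)^2$. Then
\begin{equation}
\pi^f(u)\equiv\frac{\Pi^f}{2M^2}=\pi^f(0)+\int_0^1\frac{u\,d\omega^f(a)}{1-au},
\qquad
F^f=\int_0^1\frac{d\omega^f(a)}{(1-au_1)(1-au_2)} .
\end{equation}
If $\bar\omega^f$ is the total weight of $\omega^f$, we have
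\begin{equation}
\|\bar\omega^f\|^2\le H^f\le\frac{\|\bar\omega^f\|^2}{(x_1x_2)^2}.
\label{eq:dom}
\end{equation}
The upper bound is integrable with respect to $dP$, because $0\le z\le\min(x_1,x_2)$ at $r=0$. Rescale all amplitudes so that $\int H_0^L\,dP=1$. The first term of Eq.~(\ref{eq:pol}) then gives
\begin{equation}
\frac{d\sigma_V}{\sigma_\gamma}\ge15\,\kappa\,z\,\Omega_r\,
\|\pi^f(u_1)-\pi^{f'}(u_2)\|^2\,du_1du_2,\qquad
\Omega_r=2+\frac{4(u_1u_2-r)}{(u_1-u_2)^2+4rz},
\label{eq:dalitz}
\end{equation}
with $x=u_1+u_2=1-z+r$.

Take any sequence of models with $M\to\infty$ along which the ratio in Eq.~(\ref{eq:left}) has a finite limit. Three quantities stay bounded. The normalization and Eq.~(\ref{eq:dom}) bound $\bar\omega^L$. The $\nu\bar\nu Z$ channel in Eq.~(\ref{eq:Z}) bounds $\bar\omega^\nu$. The $W$ channel in Eq.~(\ref{eq:dalitz}), on a fixed interior region with $x>x_0$, then bounds $\pi^\nu(0)-\pi^L(0)$.

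A common constant in $\pi^L$ and $\pi^\nu$ drops out, so we set $\pi^L(0)=0$. Pass to a subsequence on which $\pi^\nu(0)$ converges and both measures converge weakly on $[0,1]$. The functions $\pi^f$ then converge on $[0,1)$ to analytic limits. By Eq.~(\ref{eq:dom}) and dominated convergence, the limit still has $\int H_0^L\,dP=1$.

By Fatou's lemma, the $W$ integral of Eq.~(\ref{eq:dalitz}), weighted by $\phi$, is finite for the limiting functions at $r=0$. However,
\[
\Omega_0=\frac{2(u_1^2+u_2^2)}{(u_1-u_2)^2}
\]
is not integrable across $u_1=u_2$. It follows that $\pi^\nu(u)=\pi^L(u)$ for $x_0/2<u<1/2$. By analyticity the two functions agree on all of $[0,1)$.

In the limit, each of the four weak channels therefore has the integrand $\kappa H_0^L\,dP$. Fatou's lemma and the Harris inequality bound the limiting ratio from below by $(\kappa_L+\kappa_\nu+2\kappa_W)\int\phi\,dP$. This proves Eq.~(\ref{eq:left}).

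At high mass, then, every left-handed model sends at least $86\%$ of its bremsstrahlung into $W$ and $Z$ channels, up to a correction that vanishes uniformly over models. The argument does not give the rate of convergence. At a given finite mass one should use Eq.~(\ref{eq:main}).

\section{Constraints}
\label{sec:constraints}

\subsection{Positrons and Antiprotons}

The cross section for producing a primary charged antilepton is
\begin{equation}
\sigma_+=\sigma_\gamma+\sigma_{\ell^+\ell^-Z}+\sigma_{\ell^+\nu W^-}.
\end{equation}
It is the primary positron cross section for couplings to the first generation, and an upper bound on it in general.

Let $\mathcal S$ be any antiproton signal that is linear in the injected spectrum, such as the flux in one energy bin for a given halo and propagation model. Let $\phi(E)$ be a nonnegative, nondecreasing lower bound on the contribution of one $W$ or $Z$ of energy $E$, in any polarization state. If boson decays are taken to be isotropic, as in Ref.~\cite{BDJW}, the unpolarized response may be used. Then $\mathcal S\ge\sum_V\int\phi\,d\sigma_V$.

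In each channel write $\sigma_V=k_V\Phi(r_V)\sigma_\gamma+\delta_V$, where $\delta_V\ge0$ by Eq.~(\ref{eq:main}). Applying Eq.~(\ref{eq:main}) to $\phi-\phi(M_V)$ gives
\begin{equation}
\int\phi\,d\sigma_V\ge k_V\Phi_V[\phi]\,\sigma_\gamma+\phi(M_V)\,\delta_V .
\end{equation}
A ratio of sums of nonnegative terms is at least the smallest ratio of corresponding terms. For right- and left-handed couplings respectively, we obtain
\begin{align}
\frac{\mathcal S}{\sigma_+}&\ge\min\left\{\phi(M_Z),\
\frac{\kappa_R\Phi_Z[\phi]}{1+\kappa_R\Phi(r_Z)}\right\},
\label{eq:YR}\\
\frac{\mathcal S}{\sigma_+}&\ge\min\left\{\phi(M_W),\
\frac{\kappa_L\Phi_Z[\phi]+\frac12\kappa_W\Phi_W[\phi]}
{1+\kappa_L\Phi(r_Z)+\frac14\kappa_W\Phi(r_W)}\right\}.
\label{eq:YL}
\end{align}
A model with both couplings obeys the smaller of the two bounds. An upper limit on $\mathcal S$ thus becomes an upper limit on $\sigma_+$ that contains no mediator parameter.

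The first entry in each minimum allows for additional emission of slow bosons. It cannot be omitted from Eq.~(\ref{eq:YR}). The construction of Sec.~\ref{sec:optimal} can approximate any real symmetric $B$, including one with a large bump near $z_+$. For a continuous response $\phi$, Eq.~(\ref{eq:YR}) is therefore the exact infimum over right-handed models.

Setting $\phi=1$ gives the minimum number of weak bosons per primary antilepton. We denote the two bounds by $Y_R$ and $Y_L$, and list them in Table~\ref{tab:Y}. Since $\kappa_L>\kappa_R$, we have $Y_L>Y_R$, and the optimal bound for the whole class is
\begin{equation}
\frac{\sigma_W+\sigma_Z}{\sigma_+}\ \ge\ Y_R
=\frac{\tan^2\theta_W\,\Phi(r_Z)}{1+\tan^2\theta_W\,\Phi(r_Z)}
\ \xrightarrow{\,M\to\infty\,}\ \sin^2\theta_W .
\end{equation}

\begin{table}[h]
\caption{Mass factors and minimum numbers of weak bosons per primary antilepton, for $M_Z=91.19$~GeV and $M_W=80.38$~GeV. The bound $Y_R$ is optimal. The bound $Y_L$ is not.}
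\label{tab:Y}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$ (GeV) & $\Phi(r_Z)$ & $\Psi(r_Z)$ & $\Phi(r_W)$ & $Y_R$ & $Y_L$\\
\hline
100 & 0.06 & 0.09 & 0.10 & 0.018 & 0.125\\
300 & 0.58 & 0.74 & 0.63 & 0.148 & 0.58\\
1000 & 0.88 & 0.97 & 0.90 & 0.209 & 0.72\\
3000 & 0.96 & 1.00 & 0.97 & 0.224 & 0.75\\
$\infty$ & 1 & 1 & 1 & 0.231 & 0.76
\end{tabular}
\end{ruledtabular}
\end{table}

The total number of antiprotons per boson depends on neither its energy nor its polarization. A $Z$ decays hadronically $70\%$ of the time, and such a decay contains about $1.05$ protons plus antiprotons~\cite{PDG}. This gives $0.37$ antiprotons per $Z$, before antineutron decays are counted. Right-handed models therefore inject at least $0.054$ antiprotons per primary positron at 300~GeV, and $0.077$ at 1~TeV. Left-handed models obey the same bounds provided a $W$ yields at least a quarter as many antiprotons as a $Z$. In practice the two yields are similar.

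\subsection{Virtual Bosons}

Reference~\cite{BDJW} noted that some hadrons must be produced even below the $W$ and $Z$ thresholds. Our bound makes this quantitative, since its derivation holds for any $0<q^2<s$. We use the familiar factorization for internal conversion~\cite{KW}.

Consider $\chi\chi\to\ell^+\ell^-X$, where $X$ is a hadronic state of momentum $q$. The terms proportional to $A$ from photon and $Z$ exchange combine into $[\Pi^f(t_1)-\Pi^f(t_2)]\,J\cdot T$, with
\begin{equation}
T^\mu=\sum_{V=\gamma,Z}g_V\,D_V(q^2)\,\langle X|j_V^\mu|0\rangle .
\end{equation}
Here $D_V$ is the scalar factor of the boson propagator and $j_V$ is its quark current. The same vector $T^\mu$ describes $e^-e^+\to X$ for an electron of chirality $f$.

In the rest frame of $X$, emission from the mediators is symmetric about $\Delta$. States with angular momentum $\pm1$ along this axis are thus produced by $A$ alone. They do not interfere with other states in the antiproton number, which is rotationally invariant, and they contribute the first term of Eq.~(\ref{eq:pol}).

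Let $n_{\bar p}(X)$ be the number of antiprotons in $X$, and define $\varrho$ by the spin-one part of
\begin{equation}
\sum_Xn_{\bar p}(X)\,(2\pi)^4\delta^4(q-p_X)\,T^\mu T^{\nu*}
=2\pi\varrho(q^2)\left(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\right).
\end{equation}
The quantity $\varrho\,dq^2$ then takes the place of $g_V^2$ in Eq.~(\ref{eq:main}) with $\phi=1$. The inclusive cross section for chirality-$f$ electrons on unpolarized positrons is $\sigma_f(e^-e^+\to\bar p+{\rm anything})=\pi\varrho$. Hence
\begin{equation}
\sigma(\chi\chi\to\ell^+\ell^-\bar p+{\rm anything})\ \ge\
\frac{\sigma_\gamma}{4\pi^2\alpha}\int_{4m_p^2}^{4M^2}dq^2\;
\Phi\!\left(\frac{q^2}{4M^2}\right)\sigma_f(e^-e^+\to\bar p+{\rm anything}).
\label{eq:offshell}
\end{equation}
Both sides count antiprotons with multiplicity, at lowest electroweak order. Equation~(\ref{eq:offshell}) holds for all $M>m_p$ and to all orders in QCD, and it needs no hadronization model. Its narrow $Z$ pole reproduces the on-shell bound.

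\section{Discussion}
\label{sec:discussion}

The exclusion in Ref.~\cite{BDJW} rests on the dominance of weak boson emission in one model. Equation~(\ref{eq:left}) shows that at high mass this dominance holds for every left-handed model. It also shows that the degenerate doublet with heavy mediators minimizes every increasing function of boson energy, per photon. An antiproton limit on $\sigma_\gamma$ derived for that model with such a response therefore applies asymptotically to all the others.

The doublet model gives $6.14/3.57=1.72$ weak bosons per primary positron at high mass. At 1~TeV, Table~\ref{tab:Y} shows that no left-handed model falls below this value by more than a factor of $2.4$. Right-handed models can fall below it by a factor of eight, but no further.

If the spectral shapes were unchanged, the factor of five found in Ref.~\cite{BDJW} would remain above two for all left-handed models. It would drop to about $0.6$ for the least hadronic right-handed model. These two numbers are estimates only, because the shapes can change. They suggest that a comparison with the total antiproton flux does not exclude the right-handed case. Analyses that model the secondary background are sensitive to primary contributions of order $10\%$~\cite{Heisig}, and Eqs.~(\ref{eq:YR}) and (\ref{eq:YL}) allow them to be applied to the whole class at once.

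The models of Sec.~\ref{sec:optimal} use large multiplets, nonrenormalizable mass terms and heavy mediators. They show that the bound is optimal under our assumptions, and are not meant to be realistic. Among renormalizable right-handed models, the infimum of $\sigma_Z/(\kappa_R\sigma_\gamma)$ lies between $\Phi$ and $\Psi$, since a single heavy singlet gives $\Psi$. These differ by about $10\%$ at 1~TeV. Our inequalities do not require bremsstrahlung to dominate. Where it does not, they apply to the three-body part of the annihilation.

The assumptions of singlet Majorana DM and scalar mediators are needed for the proof. DM with weak charges can radiate from the initial state~\cite{GIV2}, and mediators with spin can emit all three boson polarizations. We make no claim in those cases.

\section{Conclusions}

When singlet Majorana DM annihilates to leptons through scalar mediators, no choice of multiplets, masses or mixings can remove weak boson emission while keeping the positrons. We have bounded the $W$ and $Z$ spectra from below in terms of the photon bremsstrahlung rate, and found the exact minimum number of weak bosons per primary antilepton at every mass above threshold. For left-handed couplings at high mass, the degenerate doublet model has the least weak emission per photon. The link between positrons and antiprotons, previously calculated model by model, thus holds throughout this class, with a strength that depends on the lepton chirality.

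\end{document}
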